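\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.95cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\di}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Wcal}{\mathcal W}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bN}{\mathbf N}
\newcommand{\vr}{\varrho}
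\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{\bf\Large Two dimensional Klein-Gordon--Zakharov equations\\ with slow sound: scattering and trapping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Klein-Gordon--Zakharov system in two spatial dimensions in the physical regime, where the sound speed $c$ is smaller than the speed $1$ of the Klein-Gordon field. Earlier decay results in two dimensions assume $c=1$ and rely on the Lorentz boosts, which for $c<1$ do not commute with the wave equation. For smooth compactly supported wave data of finite energy and of any size, and small Klein-Gordon data, we prove global existence, pointwise decay and linear scattering. We then show that, unlike for $c=1$, the finite energy condition cannot be dropped from the decay estimate. If the initial velocity of the wave has negative mean, the sound front traps part of the Klein-Gordon field in a layer of width $t^{1/3}$. As a result, arbitrarily small data make $\sup_t t\|E(t)\|_{L^\infty}$ arbitrarily large.
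\end{abstract}

\section{Introduction}

This paper concerns the Klein-Gordon--Zakharov system in $\RR^{1+2}$,
\begin{equation}\label{eq:KGZ}
\begin{aligned}
-\Box E+E&=-nE,\qquad -\Box_c n=\Delta |E|^2,\\
(E,\del_tE,n,\del_tn)(0)&=(E_0,E_1,n_0,n_1),
\end{aligned}
\end{equation}
where $-\Box_c:=\del_t^2-c^2\Delta$ and $\Box:=\Box_1$. The electric field $E$ takes values in $\RR^d$, $d\geq1$, and the ion density fluctuation $n$ is real. The constant $c$ is the ion sound speed. In a plasma the ions are much slower than the electrons, so the physical range is
\[
0<c<1,
\]
see \cite{OTT2,MN}. We assume this throughout. The conserved energy of \eqref{eq:KGZ} contains $\|\del_tn\|_{\dot H^{-1}}^2$. For smooth compactly supported data it is therefore finite exactly when the number
\[
\mu:=\int_{\RR^2}n_1\di x
\]
vanishes.

Dong and Wyatt \cite{DW} proved global existence for two model wave--Klein-Gordon systems in $\RR^{1+2}$ with \emph{below-critical} nonlinearities, meaning that their $L^2$ norms decay more slowly than $t^{-1}$ by a power. Their stated goal was to understand physical theories of interacting massive and massless fields, with \eqref{eq:KGZ} as one example. In their models both fields have the same speed, and this is essential to the method, since decay comes from commuting both equations with the Lorentz boosts.

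Here we treat \eqref{eq:KGZ} with its physical speeds. We prove that solutions with small $E$ decay and scatter when $\mu=0$. We also prove that the linear decay estimate fails when $\mu<0$, through a mechanism that is absent when $c=1$.

\subsection{Previous Work}

\paragraph*{Equal speeds.}
The hyperboloidal method goes back to Klainerman \cite{Kl}, see also \cite{Ho}, and was developed for coupled systems by LeFloch and Ma \cite{LM}. For two dimensional wave--Klein-Gordon systems with a common speed we refer to \cite{DW,Ma,St,IS}. For \eqref{eq:KGZ} with $c=1$, the three dimensional problem was solved by Ozawa, Tsutaya and Tsutsumi \cite{OTT1}. In two dimensions, global existence with decay is due to Dong \cite{Do}, with extensions in \cite{DuM,DoM,Ch}. The closest work to ours is by Dong, Guo and Li \cite{DGL}. For $c=1$ and all smooth localised data of small size $\eps$, whatever the value of $\mu$, they prove
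\begin{equation}\label{eq:DGL}
|E(t,x)|\leq C\eps\la t+|x|\ra^{-1}.
\end{equation}
They also show that $E$ scatters linearly if $\mu=0$, and after a phase correction if $\mu\neq0$.

\paragraph*{Different speeds.}
In three dimensions, \eqref{eq:KGZ} with $c<1$ is globally well posed for small energy \cite{OTT2}, and small radial solutions scatter \cite{GNW}. For the related Zakharov system in three dimensions, scattering of small localised solutions was proved by Hani, Pusateri and Shatah \cite{HPS}. In two dimensions there are global results for systems with several speeds when every field is massive \cite{DIP,Zh}, so that every free field decays like $t^{-1}$. We have found no decay or scattering result in the literature for \eqref{eq:KGZ} in two dimensions with $c\neq1$.

\subsection{Main Statements and Difficulties}

We write $r=|x|$. The first result covers finite energy data.

\begin{theorem}\label{thm1}
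Let $0<c<1$, $0<\kappa\leq1/4$ and $R_0>0$. Let $n_0,n_1$ be smooth functions of any size, supported in $\{r<R_0\}$, with $\mu=0$. There exist $\eps_0,C>0$ such that for all smooth $E_0,E_1$ supported in $\{r<R_0\}$ with
\[
\|E_0\|_{H^5(\RR^2)}+\|E_1\|_{H^4(\RR^2)}\leq\eps\leq\eps_0,
\]
the Cauchy problem \eqref{eq:KGZ} has a smooth solution for all $t\geq0$, and
\begin{equation}\label{eq:decay}
|E(t,x)|\leq \frac{C\eps}{1+t}\Big(\frac{1+t}{1+r}\Big)^{\kappa}.
\end{equation}
Moreover, there are finite energy solutions of $-\Box E^++E^+=0$ and $\Box_cn^+=0$ such that
\begin{equation}\label{eq:scat}
\big\|(E-E^+,\del_t(E-E^+))(t)\big\|_{H^1\times L^2}+\big\|(n-n^+,\del_t(n-n^+))(t)\big\|_{L^2\times\dot H^{-1}}\leq C(1+t)^{-1/40}.
\end{equation}
\end{theorem}

Estimate \eqref{eq:decay} is the linear rate in every region where $r/t$ is bounded below. Near the time axis it loses an arbitrarily small power.

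To see the difficulty, let $L_j=x_j\del_t+t\del_j$ be a boost, and let $E$ and $n$ be free fields. Then
\[
\|(L_jn)E\|_{L^2(\RR^2)}\lesssim t^{-1}\quad\text{if }c=1,\qquad\text{but in general}\quad\|(L_jn)E\|_{L^2(\RR^2)}\sim 1\quad\text{if }c<1.
\]
A single boost thus produces a term which is below-critical by a full power of $t$. The scaling field $S=t\del_t+x^j\del_j$ suits the wave equation but not the Klein-Gordon equation. There is also a resonance. Klein-Gordon wave packets of group speed $c$ travel together with the sound front $r=ct$, where $n$ decays only like $t^{-1/2}$.

\paragraph{Novelties in the Proof.}
Let $s=\sqrt{t^2-r^2}$ and $E=a/s$. The Klein-Gordon equation becomes
\[
\del_s^2a+a+s^{-2}\Wcal a=0,\qquad \Wcal=-\Delta_\HH+s^2n,
\]
where $\Delta_\HH$ is the Laplacian of the hyperbolic plane. We do not commute with the boosts near the sound front. Instead we use an energy built from the operator $\Wcal$, with the potential included. Its derivative involves $n$ only through $(S+2)n$. In this way \emph{one boost of $E$ is controlled by one scaling derivative of $n$}, and each equation is differentiated only along fields that suit it. The identity is a relativistic analogue of the pseudo-conformal law \cite{GV}. A related cancellation is used on the Fourier side in \cite{HPS}.

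Conversely, a normal form \cite{Sh} bounds $Sn$ by one boost of $E$. Transformations of this type appear for $c=1$ in \cite{OTT1,DGL}. We apply ours to a first order factor of $\Box_c$, so that no derivative is lost. One boost is just too little for a pointwise bound. We obtain the missing regularity from the rotation field, and we use local energy decay near the axis, where the rotation degenerates.

The second result shows that the condition on $\mu$ cannot be removed. For a function $h$ put
\[
\Mcal_R(T;h):=\frac1T\int_T^{2T}\int_{|r-ct|\leq Rt^{1/3}}|h|^2\di x\di t .
\]

\begin{theorem}\label{thm2}
Let $0<c<1$, and let $n_0,n_1\in C_c^\infty$ be radial with $\mu<0$. The space of radial pairs $(h_0,h_1)\in C_c^\infty\times C_c^\infty$ has a proper linear subspace $\Ncal$ with the following property. For each $(h_0,h_1)\notin\Ncal$ there are $R,T_0,c_0>0$ such that, for every $M\geq1$ and all $0<\eps<\eps_0(M)$, the solution of \eqref{eq:KGZ} with data $(\eps h_0,\eps h_1,n_0,n_1)$ exists for $0\leq t\leq2M\eps^{-3}$ and satisfies
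\begin{equation}\label{eq:trap}
\Mcal_R(T;E)\geq c_0\eps^2,\qquad \sup_{T\leq t\leq2T}\|E(t)\|_{L^\infty}\geq c_0\eps T^{-2/3},\qquad T_0\leq T\leq M\eps^{-3}.
\end{equation}
In particular, with the supremum taken over the lifespan,
\begin{equation}\label{eq:inflation}
\sup_t\ t\|E(t)\|_{L^\infty}\longrightarrow\infty\qquad\text{as }\eps\to0 .
\end{equation}
\end{theorem}

\paragraph{Loss of Decay.}
The wave data in Theorem \ref{thm2} may be as small as we like. Hence \eqref{eq:DGL} is false for every $c<1$, even if $C\eps$ is replaced by an arbitrarily large constant.

The mechanism is as follows. When $\mu<0$, the density behind the front is comparable to $-t^{-1/2}(ct-r)^{-1/2}$. This is a potential well moving at speed $c$, and its lowest bound states have width $t^{1/3}$. A massive field can keep up with the well only if $c<1$.

For the equation linearised at $E=0$ we prove that the trapping lasts forever (Proposition \ref{prop:lintrap}). For the nonlinear system we prove it only on the time interval in \eqref{eq:trap}. The later behaviour of these solutions, and the case $\mu>0$, are left open.

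\paragraph{Outline.}
Section \ref{sec:prelim} fixes notation and recalls facts on free waves and local solutions. Section \ref{sec:tools} contains the energy, pointwise and normal form estimates. Theorem \ref{thm1} is proved in Section \ref{sec:global} and Theorem \ref{thm2} in Section \ref{sec:trap}.

\section{Preliminaries}\label{sec:prelim}

After a time translation, the data are posed at a time $t_0\geq2$ and supported in $\{r<t_0-1\}$. Solutions are then supported in $\Kcal:=\{r<t-1\}$. All spacetime functions below vanish near $\del\Kcal$. We use the coordinates
\[
t=s\cosh\vr,\qquad x=s\sinh\vr\,(\cos\theta,\sin\theta),\qquad \gamma:=t/s=\cosh\vr .
\]
In $\Kcal$ we have $t\leq s^2$, that is, $\gamma\leq s$. The level sets $\Hcal_s$ of $s$ are spacelike for both $\Box$ and $\Box_c$. We identify each of them with the hyperbolic plane $\HH$, whose gradient, Laplacian and measure are denoted by $\nabla$, $\Delta_\HH$ and $\mathrm d\omega=\sinh\vr\di\vr\di\theta$. Then
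\[
\mathrm dt\di x=s^2\di s\di\omega,\qquad \mathrm dx|_{\Hcal_s}=s^2\gamma\di\omega,\qquad S=s\del_s .
\]
The rotation is $\Omega=\del_\theta$. The boosts are Killing fields of $\HH$, and $\sum_j|L_jf|^2=|\del_\vr f|^2+\coth^2\!\vr\,|\Omega f|^2$. Cartesian derivatives are written $\del=(\del_t,\del_x)$. With $y_\alpha:=\del_\alpha s$, which is a function on $\HH$, we have
\begin{equation}\label{eq:frame}
\del_\alpha=y_\alpha\del_s-s^{-1}\nabla y_\alpha\cdot\nabla,\qquad |y_\alpha|+|\nabla y_\alpha|+|\nabla^2y_\alpha|\lesssim\gamma .
\end{equation}
We also set
\[
Df:=(f,\del_sf,s^{-1}\nabla f),\qquad \Gamma f:=(Sf,\nabla f),\qquad \Pcal:=\del_s^2+1-s^{-2}\Delta_\HH .
\]
Thus $|\del f|\lesssim\gamma s^{-1}|\Gamma f|\leq\gamma|Df|$ and $(-\Box+1)(b/s)=s^{-1}\Pcal b$.

\paragraph*{Standard notation.}
The symbols $\|\cdot\|$, $\la\cdot,\cdot\ra$ and $\int$ without further indication refer to $(\HH,\mathrm d\omega)$ at fixed $s$. The norm $L^2L^\infty_\theta$ takes the supremum in $\theta$ and then the norm of $L^2(\sinh\vr\di\vr)$. For a number $q$ we write $\la q\ra=(1+q^2)^{1/2}$. We fix
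\[
\delta:=\kappa/100,\qquad \nu:=\tfrac12-\delta,\qquad w:=(r/t)^\nu,\qquad \|f\|_X:=\sup_\HH\,(r/t)^\kappa\gamma^{1/2}|f| ,
\]
and note that $w\gamma^{1/2}|f|\leq\|f\|_X$. In Section \ref{sec:trap} we take $\kappa=1/4$. The initial hyperbolic time $s_0\geq t_0$ will be large, and $s_j:=2^js_0$. Implicit constants may depend on $c,d,\kappa,t_0,n_0,n_1$. Unless we say otherwise, they do not depend on $s_0$ or $\eps$.

For an $\RR^d$-valued function $a$ we define its profile and two norms,
\begin{equation}\label{eq:profile}
z:=e^{is}(a+i\del_sa),\qquad K(s):=\|z\|_X,\qquad A(s):=\|\Gamma z\| .
\end{equation}
We use freely the Poincar\'e inequality $\|f\|\leq2\|\nabla f\|$ on $\HH$. It gives $\|z\|+\|Da\|\lesssim A$.

\subsection{Free sound waves}

By a \emph{free sound wave} we mean a solution of $\Box_c\psi=0$ with $C_c^\infty$ data. This class is preserved by $\del$, $S$, $\Omega$ and $L^c_j:=ct\del_j+c^{-1}x_j\del_t$.

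\begin{lemma}\label{lem:free}
For $t\geq t_0$, a free sound wave $\psi$ is supported in $\{r\leq ct+C\}$ and satisfies
\begin{equation}\label{eq:free}
|\psi|\leq Ct^{-1/2}\la ct-r\ra^{-1/2},\qquad|\del\psi|\leq Ct^{-1/2}\la ct-r\ra^{-3/2},
\end{equation}
where $C$ depends on $\psi$. For $ct-r$ large,
\begin{equation}\label{eq:tail}
\psi=\frac{\int_{\RR^2}\del_t\psi\di x}{2\pi c\sqrt{c^2t^2-r^2}}+O\big(t^{-1/2}(ct-r)^{-3/2}\big).
\end{equation}
If $\int_{\RR^2}\del_t\psi\di x=0$, then $\psi=\del_\alpha\psi^\alpha$ for some free sound waves $\psi^\alpha$.
\end{lemma}

\begin{proof}
The first two statements are classical consequences of Poisson's formula, see \cite[\S6.2]{Ho}. For the last, let $(f,g)$ be the data of $\psi$. Since $g$ has mean zero, $g=\del_jg^j$ with $g^j\in C_c^\infty$. Give $\psi^0$ the data $(0,f)$ and $\psi^j$ the data $(0,g^j)$.
\end{proof}

As in \cite{Ka,Do,DGL}, we split
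\begin{equation}\label{eq:split}
n=n^L+\Delta\phi,\qquad-\Box_c\phi=|E|^2=s^{-2}|a|^2,\qquad a:=sE .
\end{equation}
Here $n^L$ is the free sound wave with data $(n_0,n_1)$, and $\phi$ has zero data at $t_0$.

\subsection{Local solutions}\label{sec:local}

The system is semilinear and symmetric hyperbolic in the unknowns $(E,\del E,\del\phi,\del\del_x\phi)$, and $(E,\phi)=(0,0)$ is a global solution. We use two consequences of the standard local theory.

First, for fixed $s_0$ and small $\eps$ the solution exists up to $t=s_0^2$. On this interval $E$ and $\del\phi$, with their derivatives up to order five, are bounded in $L^2(\RR^2)$ by $C(s_0)\eps$. This provides data on $\Hcal_{s_0}$.

Second, the solution extends smoothly past a finite hyperbolic time provided that $\|Da\|+\|n\|$ stays bounded. To see this, let $N_2$ be the sum of the $L^2(\Hcal_s)$ norms of $\del^{\leq2}E$ and $\del^{\leq1}n$. The differentiated nonlinearities are bounded in $L^2$ by
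\[
C\big(\|E\|_{L^\infty}N_2+\|(n,\del E)\|_{L^4}^2\big)\leq C'(1+N_2)\log(2+N_2),
\]
by the inequalities of Brezis--Gallouet \cite{BG} and Ladyzhenskaya. Hence $N_2$ stays bounded. The energy estimates at higher orders are then linear in the top order norm.

\section{Auxiliary tools}\label{sec:tools}

\subsection{Standard energy estimates}

Let $\mathsf H(s,b)$ be the square root of the usual hyperboloidal energy of $h=b/s$,
\[
\mathsf H(s,b)^2:=\int_{\Hcal_s}\Big(|(s/t)\del_th|^2+\sum_j|t^{-1}L_jh|^2+|h|^2\Big)\di x .
\]
It satisfies $\|\gamma^{1/2}b\|\leq\mathsf H(s,b)\lesssim\|\gamma^{1/2}Db\|$.

\begin{proposition}\label{prop:energy}
If $\Pcal b+qb=F$ with $q$ real, then
\begin{equation}\label{eq:en1}
\frac{\mathrm d}{\mathrm ds}\Big(\|Db\|^2+\int q|b|^2\Big)\leq\int(\del_sq)|b|^2+2\|F\|\,\|Db\| .
\end{equation}
In particular, if $q=n^L$ and $s_0$ is large, then for $s\geq\tau\geq s_0$,
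\begin{equation}\label{eq:en2}
\|Db(s)\|\lesssim\|Db(\tau)\|+\int_\tau^s\|F\|\di s' .
\end{equation}
If $q=0$, then
\begin{align}
\mathsf H(s,b)&\leq\mathsf H(\tau,b)+\int_\tau^s\|\gamma^{1/2}F\|\di s',\label{eq:en3}\\
\frac{\mathrm d}{\mathrm ds}\|\gamma^{3/2}Db\|&\leq\|\gamma^{3/2}F\|+3s^{-1}\|\gamma^{1/2}\nabla b\|.\label{eq:en4}
\end{align}
\end{proposition}

\begin{proof}
Multiplying by $2\del_sb$ and discarding $-2s^{-3}\|\nabla b\|^2$ gives \eqref{eq:en1}. Lemma \ref{lem:free} gives $|n^L|+|Sn^L|\lesssim s^{-1/2}$, and \eqref{eq:en2} follows. Estimate \eqref{eq:en3} is \cite[Proposition 3.1]{DW}. For \eqref{eq:en4} multiply by $2\gamma^3\del_sb$, and use $|\nabla\gamma^3|\leq3\gamma^3$ and $\gamma\leq s$.
\end{proof}

\subsection{A modified energy}

\begin{proposition}\label{prop:modified}
Let $\Pcal a+na=0$ with $n$ real. Put $V:=s^2n$, $\Wcal:=-\Delta_\HH+V$ and
\[
\Ecal(s):=A^2+\int V|z|^2 .
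\]
Then $\del_sz=-ie^{is}s^{-2}\Wcal a$, so that $\|\Wcal a\|\leq sA$, and
\begin{equation}\label{eq:modified}
S\Ecal=\int(SV)|z|^2+2s^{-2}\la(SV)a,\Wcal a\ra-2s^{-2}\|\Wcal a\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The equation reads $a_{ss}+a=-s^{-2}\Wcal a$, which gives the formula for $\del_sz$. Therefore
\[
\Ecal=\la\Wcal a_s,a_s\ra+\la\Wcal a,a\ra+s^{-2}\|\Wcal a\|^2 .
\]
When we differentiate in $s$, the terms in which the derivative falls on $a$ add up to $2\la\Wcal a_s,a_{ss}+a+s^{-2}\Wcal a\ra=0$. The remaining terms give \eqref{eq:modified}.
\end{proof}

\subsection{Pointwise estimates}

The next lemma is a variant of the Sobolev inequalities with angular regularity in \cite{CO}. We write $[f]:=\|\nabla f\|+\|\Omega^2f\|$.

\begin{lemma}\label{lem:sob}
For $0<p\leq1/2$ and $f\in C_c^\infty(\HH)$,
\begin{align}
\sup_\vr\,(r/t)^p\gamma^{1/2}\|f\|_{L^2_\theta}&\lesssim\|f\|^p\|\nabla f\|^{1-p},\label{eq:sob1}\\
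\sup_\HH\,(r/t)^p\gamma^{1/2}|f|&\lesssim\|f\|^{p/4}[f]^{1-p/4},\label{eq:sob2}\\
\sup_\vr\,(r/t)^p\|\Omega f\|_{L^2_\theta}&\lesssim\big(\|\nabla f\|\,\|\Omega^2f\|\big)^p\|\nabla\Omega^2f\|^{1-2p},\label{eq:sob3}\\
\|w^{-2}f\|&\lesssim\|\nabla f\|.\label{eq:hardy}
\end{align}
\end{lemma}

\begin{proof}
Let $f_\ell$ be the part of $f$ with angular frequency $\ell$. Integrating $\del_\vr|f_\ell|^2$ from $\vr$ to infinity gives
\begin{equation}\label{eq:modes}
\sinh\vr\,|f_\ell|^2\lesssim\|f_\ell\|\,\|\nabla f_\ell\|,\qquad|\ell|\,|f_\ell|^2\lesssim\|\nabla f_\ell\|^2 .
\end{equation}
Hence, for $\ell\neq0$,
\begin{equation}\label{eq:modes2}
(\sinh\vr)^p|f_\ell|\lesssim\la\ell\ra^{p-1/2}\|f_\ell\|^p\|\nabla f_\ell\|^{1-p}.
\end{equation}
This also holds for $\ell=0$. Indeed, with $q=1/p$, the Gagliardo--Nirenberg inequality gives
\[
\sinh\vr\,|f_0|^q\lesssim\|f_0\|_{L^{2q-2}}^{q-1}\|\nabla f_0\|\lesssim\|f_0\|\,\|\nabla f_0\|^{q-1}.
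\]

Let $\vr\leq1$. Summing the squares of \eqref{eq:modes2} gives \eqref{eq:sob1}. The right side of \eqref{eq:modes2} is at most $C\la\ell\ra^{-(1+p)/2}\|f_\ell\|^{p/4}[f_\ell]^{1-p/4}$, so summing in $\ell$ gives \eqref{eq:sob2}. For $\vr\geq1$ we argue in the same way with $p=1/2$, which by the Poincar\'e inequality is the strongest case.

By \eqref{eq:modes}, $\|\Omega f\|_{L^2_\theta}^2$ is bounded both by $C\|\nabla f\|\|\Omega^2f\|/\sinh\vr$ and by $C\|\nabla\Omega^2f\|^2$. This gives \eqref{eq:sob3}. Finally, $2\nu<1$, so $w^{-2}\in L^q(\vr\leq1)$ for some $q>2$. Estimate \eqref{eq:hardy} follows from the inequalities of H\"older and Sobolev.
\end{proof}

\subsection{Weighted energy estimates for the sound wave}

Let
\[
\sigma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad\sigma^2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad\Lcal:=\del_t+c\sigma^j\del_j,\quad\bar\Lcal:=\del_t-c\sigma^j\del_j .
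\]
Then $\Lcal\bar\Lcal=-\Box_c$. If $-\Box_c\Phi=F$ with $\Phi$ real and scalar, the matrix $U=\bar\Lcal\Phi$ satisfies $\Lcal U=F$ and $|U|\simeq|\del\Phi|$. For an interval $I=[\tau,\tau']$ with $\tau'\leq2\tau$ we define
\begin{align*}
\|U\|_{\bY(I)}&:=\sup_I\|s\gamma^{1/2}U\|+\Big(\int_I\|s\gamma^{1/2}w^{-1}U\|^2\frac{\mathrm ds}s\Big)^{1/2},\\
\|F\|_{\bN(I)}&:=\Big(\int_I\|s^2\gamma^{-1/2}wF\|^2\frac{\mathrm ds}s\Big)^{1/2}.
\end{align*}
We abbreviate $\bY_k:=\bY([s_k,s_{k+1}])$. If a solution is considered only up to some hyperbolic time, all intervals are cut off at that time. The next proposition adapts the local energy estimates of \cite{KSS} to this setting.

\begin{proposition}\label{prop:sound}
Let $I_0,I_1,\dots$ be consecutive intervals as above, starting at $s_0$, and let $\Lcal U=F$. Then
\begin{equation}\label{eq:sound}
\|U\|_{\bY(I_k)}\lesssim\|s\gamma^{1/2}U\|\big|_{s=s_0}+\sum_{j\leq k}\|F\|_{\bN(I_j)} .
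\end{equation}
If the intervals cover $[s_0,\infty)$, the right side with $k=\infty$ also bounds $\|U(t)\|_{L^2(\RR^2)}$ for $t\geq s_0^2$.
\end{proposition}

\begin{proof}
Let $\mathcal U(t)$ be the unitary group on $L^2(\RR^2)$ that solves $\Lcal U=0$. Plancherel's theorem in $t$ and the trace estimate \cite{AH}
\[
\int_{r\leq R}\Big|\int_{\mathbb S^1}e^{i\lambda x\cdot e}g(e)\di e\Big|^2\di x\lesssim R\lambda^{-1}\|g\|_{L^2(\mathbb S^1)}^2
\]
give $\int_\RR\int_{r\leq R}|\mathcal U(t)f|^2\di x\di t\lesssim R\|f\|_{L^2}^2$. We interpolate with unitarity and sum over dyadic $R\leq\tau$. On the slab $\tau\leq t\leq4\tau$ this yields
\[
\big\|(1+t/r)^\nu\,\mathcal U(t)f\big\|_{L^q_tL^2_x}\lesssim\tau^{1/q}\|f\|_{L^2},\qquad2\leq q<1/\nu .
\]
Compose the case $q=2$ with the dual of a case $q>2$. Since $q'<2$, the Christ--Kiselev lemma \cite{CK} allows us to pass to the retarded integral. For $G$ supported in the slab and in $\{r\leq t\}$, we obtain
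\[
\tau^{-1/2}\Big\|(1+t/r)^\nu\int_{t'<t}\mathcal U(t-t')G(t')\di t'\Big\|_{L^2_tL^2_x}\lesssim\tau^{1/q}\|wG\|_{L^{q'}_tL^2_x}\lesssim\tau^{1/2}\|wG\|_{L^2_tL^2_x}.
\]

Now consider one interval $I=[\tau,\tau']$, and call the two terms of $\|U\|_{\bY(I)}$ respectively $Y'$ and $Y''$. The energy flux through $\Hcal_s$ is $\int U\cdot(1-c\sigma^jx_j/t)U\di x$. Because $c<1$, it is comparable to $\|s\gamma^{1/2}U\|^2$. The energy identity therefore gives
\[
(Y')^2\lesssim\|s\gamma^{1/2}U\|^2\big|_{s=\tau}+Y''\|F\|_{\bN(I)} .
\]
Let $\chi(r/t)$ be a cut-off which equals $1$ for $r\leq t/4$ and vanishes for $r\geq t/2$. For $s\in I$, the function $\chi U$ is supported in the slab. It is the sum of the free solution with the same data on $\Hcal_\tau$ and the retarded integral of $G=1_{s\in I}(\chi F+(\Lcal\chi)U)$. The $L^2(\RR^2)$ norm of this free solution is $O(Y')$, by conservation of flux. As $|\Lcal\chi|\lesssim\tau^{-1}$, the two flat estimates give $Y''\lesssim Y'+\|F\|_{\bN(I)}$. This proves \eqref{eq:sound} for one interval.

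In general, write $U$ as a free solution plus the solutions with zero data and sources $1_{s\in I_j}F$. Each piece has constant flux once its source has stopped, so \eqref{eq:sound} follows by addition. The bound on flat slices follows from the energy identity for each piece in the region between $\Hcal_{s_0}$ and the slice.
\end{proof}

\subsection{A normal form}

Let $\sum_{j\geq0}\beta_j(s)=1$ be a smooth partition of unity with $|\beta_j|+|S\beta_j|\lesssim1$. We take $\beta_0$ supported in $\{s\leq s_1\}$, and $\beta_j$ supported in $[s_{j-1},s_{j+1}]$ for $j\geq1$. Then $\phi=\sum_j\phi_j$, where $-\Box_c\phi_j=\beta_js^{-2}|a|^2$ with zero data. For $j\geq1$, $\phi_j$ vanishes when $s\leq s_{j-1}$. The following result does not use any equation for $a$.

\begin{proposition}\label{prop:nf}
Let $q_j:=\sup_{s_0\leq s\leq s_{j+1}}K(K+A)$. Let $d_0$ be the sum of the norms $\|s\gamma^{1/2}\del\Phi\|$ at $s=s_0$ over $\Phi\in\{\phi,S\phi,\del_x\phi,\del_xS\phi\}$. Then
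\begin{align}
\|\del\phi\|_{\bY_k}+\|\del S\phi\|_{\bY_k}+\|\del\del_xS\phi\|_{\bY_k}&\lesssim d_0+\sum_{j\leq k}q_j,\label{eq:nf1}\\
\|\del\del_x\phi_j\|_{\bY_k}&\lesssim1_{j=0}\,d_0+s_j^{-1}q_j .\label{eq:nf2}
\end{align}
If $a$ is defined for all $s$, the right side of \eqref{eq:nf2} also bounds $\|\del\del_x\phi_j(t)\|_{L^2(\RR^2)}$ for $t\geq s_0^2$.
\end{proposition}

\begin{proof}
Put $Q:=|z|(|z|+|\Gamma z|)$. Let $z\cdot z$ denote the complex bilinear product. By \eqref{eq:profile},
\[
|a|^2=\tfrac12|z|^2+\tfrac12\re(e^{-2is}z\cdot z),\qquad-\Box_cS\phi=(S+2)(s^{-2}|a|^2)=s^{-1}\im(e^{-2is}z\cdot z).
\]
Let $\Phi$ be one of $\phi$, $S\phi$, $\del_xS\phi$, $\del_x\phi_j$, and put $U=\bar\Lcal\Phi$. Set $\lambda=1$ in the first three cases and $\lambda=s_j^{-1}1_{\operatorname{supp}\beta_j}$ in the last. A derivative $\del_x$ falls either on $e^{-2is}$ or on an amplitude. By \eqref{eq:frame} we therefore have $\Lcal U=\re(e^{-2is}G)+F$, with
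\[
|G|\lesssim\lambda\gamma s^{-1}|z|^2,\qquad|\Gamma G|\lesssim\lambda\gamma s^{-1}Q,\qquad|F|\lesssim\lambda\gamma s^{-2}Q .
\]
Since $c<1$, the matrix $\Lambda:=\Lcal s=(t-c\sigma^jx_j)/s$ is invertible, and $|\Lambda^{-1}|+|\Gamma\Lambda^{-1}|\lesssim\gamma^{-1}$. Define $U^\flat:=\re\big(\frac i2e^{-2is}\Lambda^{-1}G\big)$. Then
\[
\Lcal(U-U^\flat)=F-\re\big(\tfrac i2e^{-2is}\Lcal(\Lambda^{-1}G)\big)=O(\lambda\gamma s^{-2}Q),\qquad|U^\flat|\lesssim\lambda s^{-1}|z|^2 .
\]
We have $\|w\gamma^{1/2}Q\|\lesssim KA$. By \eqref{eq:hardy} we also have $\|\gamma^{1/2}w^{-1}|z|^2\|\lesssim KA$. The first bound controls the $\bN$ norm of $\Lcal(U-U^\flat)$, and the second controls the $\bY$ norm of $U^\flat$. So \eqref{eq:nf1} and \eqref{eq:nf2} follow from Proposition \ref{prop:sound}.

For the last statement it remains to bound $U^\flat$ on a flat slice when $\Phi=\del_x\phi_j$. There $|U^\flat|\lesssim s_j^{-1}q_j\,t^{-1}(t/r)^{2\kappa}$, and the $L^2$ norm of $t^{-1}(t/r)^{2\kappa}$ over $\{r<t\}$ is a finite constant.
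\end{proof}

\section{Global Existence}\label{sec:global}

In this section $\mu=0$. By Lemma \ref{lem:free} and \eqref{eq:split},
\begin{equation}\label{eq:div}
n=\del_\alpha\psi^\alpha,\qquad\psi=\psi_L+(0,\del_x\phi),
\end{equation}
where the components of $\psi_L$ are free sound waves.

\subsection{The bootstraps and preliminary estimates}

Let $B(s):=\|D\Omega^2a\|$. By Section \ref{sec:local}, there is $\eps_1=C(s_0)\eps$ such that the finitely many norms of $a$ and $\phi$ on $\Hcal_{s_0}$ used below are all at most $\eps_1/2$. We will choose $s_0$ large first, and then $\eps_1\leq s_0^{-1}$ small. Assume that on an interval $[s_0,s^*]$,
\begin{equation}\label{eq:BA}
K(s)\leq\eps_1,\qquad A(s)\leq s^\delta,\qquad B(s)\leq s^{6\delta}.
\end{equation}

\begin{lemma}\label{lem:wave}
Under \eqref{eq:BA} we have
\begin{gather}
\|(\psi,S\psi,n,Sn)\|_{\bY_k}\lesssim s_k^\delta,\qquad\|s\gamma^{1/2}w^{-1}(\psi,n)\|\lesssim s^\delta,\label{eq:w1}\\
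\|\Omega^2n\|_{\bY_k}\lesssim s_k^{6\delta},\qquad\int_{s_k}^{s_{k+1}}\|sw^{-1}\Omega n\|_{L^2L^\infty_\theta}^2\frac{\mathrm ds}s\lesssim1 .\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
On the support of $\psi_L$ we have $t\simeq s$. By \eqref{eq:free}, the contributions of $\psi_L$ and $S\psi_L$ are $O(\sqrt{\log s})$ at each time. Those of $n^L$ and its $S$ and $\Omega$ derivatives are $O(1)$. For the nonlinear part, Proposition \ref{prop:nf} gives
\begin{equation}\label{eq:w3}
\|(\del\phi,\del S\phi,\del\del_xS\phi)\|_{\bY_k}\lesssim s_k^\delta,\qquad\|\del\del_x\phi_j\|_{\bY_k}\lesssim s_j^{-1+\delta}.
\end{equation}
This proves the first bound in \eqref{eq:w1}. The second follows by integrating $\del_s(sf)=(S+1)f$ from $s_0$, for $f=\del_x\phi$ and $f=\Delta\phi$.

We claim next that
\begin{equation}\label{eq:w4}
\|\del\del_x\Omega^2\phi_j\|_{\bY_k}\lesssim s_j^{6\delta}.
\end{equation}
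By Proposition \ref{prop:sound} it is enough to show that $\|w\gamma^{1/2}D\Omega^2|a|^2\|\lesssim s^{6\delta}$. Let $g$ denote the components of $s^{-1}\nabla a$ in the orthonormal polar frame, so that $D|a|^2=(|a|^2,2a\cdot a_s,2a\cdot g)$. The Moser product inequality in $H^2_\theta$ gives
\[
\|w\gamma^{1/2}D\Omega^2|a|^2\|\lesssim K(A+B)+\sup_\vr\big(w\gamma^{1/2}\|a\|_{H^2_\theta}\big)\|g\|_{L^2L^\infty_\theta}.
\]
By \eqref{eq:sob1}, the supremum is $O(s^{1-\nu}(A+B))$. Interpolation on the circle gives $\|g\|_{L^2L^\infty_\theta}\lesssim(A/s)^{3/4}(A+B)^{1/4}$. The last term is thus $O(s^{-1/4+13\delta})$, and \eqref{eq:w4} follows.

Summing \eqref{eq:w4} over $j\leq k+1$ gives the first bound in \eqref{eq:w2}. For the second, apply $\|\Omega f\|_{L^\infty_\theta}\lesssim\|f\|_{L^2_\theta}^{1/4}\|\Omega^2f\|_{L^2_\theta}^{3/4}$ to $f=\Delta\phi_j$. By \eqref{eq:w3} and \eqref{eq:w4}, the norm of this piece is $O(s_j^{-1/4+5\delta})$, which is summable in $j$.
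\end{proof}

\begin{lemma}\label{lem:form}
Under \eqref{eq:BA}, for $f,g\in C_c^\infty(\HH)$,
\[
\Big|\int Vfg\Big|\lesssim s^\delta\big(\|f\|_X\|\nabla g\|+\|g\|_X\|\nabla f\|\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and \eqref{eq:div}, $V=sy_\alpha S\psi^\alpha-s\nabla y_\alpha\cdot\nabla\psi^\alpha$. After integrating the second term by parts, we obtain the bound
\[
\|s\gamma^{1/2}S\psi\|\,\|\gamma^{1/2}fg\|+\|s\gamma^{1/2}w^{-1}\psi\|\,\big\|w\gamma^{1/2}(|fg|+|\nabla(fg)|)\big\| .
\]
Now use \eqref{eq:w1} and \eqref{eq:hardy}.
\end{proof}

\subsection{Refined energy estimates}

\begin{proposition}\label{prop:A}
Under \eqref{eq:BA} we have $A(s)\lesssim\eps_1s^\delta$.
\end{proposition}

\begin{proof}
Let $\bar A:=\sup_{[s_0,s]}A$. We integrate \eqref{eq:modified} against $\mathrm ds/s$. Note that $SV=s^2(S+2)n=s^2\del_\alpha\Psi^\alpha$, where $\Psi:=(S+1)\psi$. The first term of \eqref{eq:modified} therefore contributes
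\[
\iint s^{-1}|z|^2\,\del_\alpha\Psi^\alpha\di x\di t,
\]
taken over the region between $\Hcal_{s_0}$ and $\Hcal_s$. Apply the divergence theorem. The boundary terms are bounded by $\|s\gamma^{1/2}\Psi\|\,\|\gamma^{1/2}|z|^2\|$. The bulk term is bounded by the integral against $\mathrm ds/s$ of
\[
\int s\gamma|\Psi|\,|z|(|z|+|\Gamma z|)\lesssim\|s\gamma^{1/2}w^{-1}\Psi\|\,KA .
\]
The second term of \eqref{eq:modified} is at most $2\|sw^{-1}(S+2)n\|KA$, and the third is nonpositive. By \eqref{eq:w1} and \eqref{eq:hardy}, the total is at most $C\eps_1s^\delta\bar A$. Lemma \ref{lem:form} gives the same bound for $|\int V|z|^2|$ at both endpoints. Hence $\bar A^2\lesssim\eps_1^2+\eps_1s^\delta\bar A$, which proves the claim.
\end{proof}

\begin{proposition}\label{prop:B}
Under \eqref{eq:BA}, if $s_0$ is large, we have $B(s)\lesssim\eps_1s^{6\delta}$.
\end{proposition}

\begin{proof}
We have no angular regularity for $Sn$, so we include only the low angular frequencies of $n$ in the energy. Let $P:=(1-s^{-1}\Omega^2)^{-1}$. By Fourier series,
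\[
\|Pf\|_{L^\infty_\theta}+\|(s\del_sP)f\|_{L^\infty_\theta}\lesssim s^{1/4}\|f\|_{L^2_\theta},\qquad\|(1-P)f\|_{L^\infty_\theta}\lesssim s^{-3/4}\|\Omega^2f\|_{L^2_\theta}.
\]
The function $b:=\Omega^2a$ satisfies
\[
\Pcal b+(Pn)b=-(n-Pn)b-(\Omega^2n)a-2\,\Omega n\,\Omega a .
\]
By \eqref{eq:sob1}, $\sup_\vr w\|b\|_{L^2_\theta}\lesssim s^{1/2+\delta}B$. Together with \eqref{eq:w1} this gives
\begin{align*}
\|(Pn)b\|&\lesssim s^{-1/4+2\delta}B,\\
\|\del_s(Pn)\,b\|+\|(n-Pn)b\|&\lesssim s^{-5/4+\delta}\|sw^{-1}(n,Sn,\Omega^2n)\|\,B .
\end{align*}
By the first bound, the energy in \eqref{eq:en1} with $q=Pn$ is comparable to $B^2$ when $s_0$ is large. By Lemma \ref{lem:wave}, the coefficient of $B$ in the second bound has integral $O(1)$.

For the two remaining terms we use \eqref{eq:BA}, and \eqref{eq:sob3} with $p=\nu$:
\[
\|(\Omega^2n)a\|\leq\eps_1s^{-1}\|sw^{-1}\Omega^2n\|,\qquad\|\Omega n\,\Omega a\|\lesssim s^{-1+2\delta}\|sw^{-1}\Omega n\|_{L^2L^\infty_\theta}A^\nu B^{1-\nu}.
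\]
Let $\bar B:=\sup_{[s_0,s^*]}s^{-6\delta}B$. Since $\nu\geq2/5$, we have $2\delta+\nu\delta+6\delta(1-\nu)\leq6\delta$. So \eqref{eq:en1}, \eqref{eq:w2}, Proposition \ref{prop:A} and Gr\"onwall's inequality give $\bar B\lesssim\eps_1+\eps_1^\nu\bar B^{1-\nu}$. It follows that $\bar B\lesssim\eps_1$.
\end{proof}

\subsection{Refined pointwise estimates}

\begin{proposition}\label{prop:K}
Under \eqref{eq:BA}, if $s_0$ is large, we have $K(s)\leq\frac34\eps_1$ and
\begin{equation}\label{eq:cauchy}
\|z(s)-z(\tau)\|\lesssim\eps_1\tau^{-1/2+\delta},\qquad s\geq\tau\geq s_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\tau\leq s\leq2\tau$ and $f:=z(s)-z(\tau)$. By Propositions \ref{prop:modified} and \ref{prop:A} and Lemma \ref{lem:form},
\[
\frac{\mathrm d}{\mathrm ds}\|f\|^2\leq2s^{-2}|\la\Wcal a,f\ra|\lesssim\eps_1^2s^{-2+2\delta}.
\]
This proves \eqref{eq:cauchy} for $s\leq2\tau$, and a dyadic sum gives the general case. By Propositions \ref{prop:A} and \ref{prop:B}, $[f]\lesssim\eps_1\tau^{6\delta}$. So \eqref{eq:sob2} with $p=\kappa$ yields
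\[
\|f\|_X\lesssim\eps_1\tau^{-\kappa/8+6\delta}\leq\eps_1\tau^{-\kappa/16}.
\]
A dyadic sum now gives $K(s)\leq\eps_1/2+C\eps_1s_0^{-\kappa/16}$. The constant $C$ does not depend on $s_0$, so the claim follows.
\end{proof}

We now fix $s_0$, and then take $\eps_1$ small. Propositions \ref{prop:A}--\ref{prop:K} improve all three bounds in \eqref{eq:BA}. By continuity and Section \ref{sec:local}, \emph{the solution is global and the estimates above hold for all $s\geq s_0$}. For the rest of this section constants may depend on $s_0$, and we write $\eps$ in place of $\eps_1$.

By \eqref{eq:w1}, $\|\Delta_\HH a\|\leq\|\Wcal a\|+\|Va\|\lesssim\eps s^{1+\delta}$. Elliptic regularity gives
\begin{equation}\label{eq:H2}
\|a\|_{H^2(\HH)}\lesssim\eps s^{1+\delta}.
\end{equation}
It remains to improve the weight near the light cone. This region is away from the sound front, so the boosts can be used. Let $\vr_c:=\operatorname{artanh}c$.

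\begin{lemma}\label{lem:ext}
We have
\[
[\gamma^{1/2}a]+\sum_j\mathsf H(s,L_ja)\lesssim\eps s^{12\delta},\qquad\|\gamma^{3/2}Da\|\lesssim\eps s^{13\delta}.
\]
\end{lemma}

\begin{proof}
We may assume that $s_0$ was chosen so large that $n^L=0$ for $\vr\geq\vr_c+1$. Let $U=\bar\Lcal\del_x\phi$, and let $\sigma_r,\sigma_\theta$ be the polar components of $(\sigma^1,\sigma^2)$. Then
\[
SU-t\Lcal U=(r-ct\sigma_r)\del_rU-c(t/r)\sigma_\theta\Omega U .
\]
For $\vr\geq\vr_c+1$ the matrix $r-ct\sigma_r$ has an inverse of size $O(t^{-1})$. Hence $t|\del U|\lesssim|SU|+|\Omega U|+t|\Lcal U|$ there. Moreover
\[
\del_\vr=S+(t-r)(\del_r-\del_t),\qquad t-r\leq s/\gamma,\qquad|\Lcal U|\lesssim\gamma s^{-2}|a||Da| .
\]
It follows that $|\del_\vr n|\lesssim|SU|+|\Omega U|+s^{-1}|a||Da|$ in this region. We estimate $SU$ by \eqref{eq:w3}, and $\Omega U$ by interpolation between \eqref{eq:w3} and \eqref{eq:w4}. Applying \eqref{eq:sob2} to a cut-off of $n$ as well, we find
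\begin{equation}\label{eq:next}
\|(n,\del_\vr n,\Omega^2n)\|_{L^2(\vr\geq\vr_c+1)}+\sup_{\vr\geq\vr_c+2}\gamma^{1/2}|n|\lesssim s^{-1+6\delta}.
\end{equation}

Let $\chi(\vr)$ vanish for $\vr\leq\vr_c+2$ and equal $1$ for $\vr\geq\vr_c+3$. For $Z\in\{1,L_1,L_2,\Omega^2\}$,
\[
\Pcal(\chi Za)=-\chi Z(na)-s^{-2}[\Delta_\HH,\chi]Za .
\]
By \eqref{eq:next} and the Moser inequality, $\|\gamma^{1/2}\chi Z(na)\|\lesssim s^{-1+6\delta}(K+A+B)$. The commutator is supported in a fixed compact subset of $\HH$. By \eqref{eq:H2} and Proposition \ref{prop:B}, it contributes $O(\eps s^{-1+6\delta})$. So \eqref{eq:en3} gives $\mathsf H(s,\chi Za)\lesssim\eps s^{12\delta}$. On the support of $1-\chi$ the weight $\gamma$ is bounded, and we use $A$, $B$ and \eqref{eq:H2}. This proves the first estimate.

By \eqref{eq:sob2} applied to $\gamma^{1/2}a$, we deduce $w\gamma|a|\lesssim\eps s^{12\delta}$. With \eqref{eq:w1} this gives $\|\gamma^{3/2}na\|\lesssim\eps s^{-1+13\delta}$. The second estimate now follows from \eqref{eq:en4}.
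\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}.]
Global existence has been shown above.

\emph{Decay.} Let $\tau\leq\tau'\leq4\tau$ with $\tau'-\tau\in2\pi\mathbb Z$. Put $f:=a(\tau')-a(\tau)$, so that $f=\re\big(e^{-i\tau}(z(\tau')-z(\tau))\big)$. By \eqref{eq:cauchy} and Lemma \ref{lem:ext},
\[
\|\gamma^{1/2}f\|\leq\|f\|^{2/3}\|\gamma^{3/2}f\|^{1/3}\lesssim\eps\tau^{-1/3+5\delta},\qquad[\gamma^{1/2}f]\lesssim\eps\tau^{12\delta}.
\]
So \eqref{eq:sob2} with $p=1/2$ gives $\gamma|f|\lesssim\eps\tau^{-1/24+12\delta}$ for $\vr\geq1$. The exponent is negative because $\delta\leq1/400$. Given $s$, we sum this bound along the times $\tau_j\in[s_j,s_j+2\pi)$ that are congruent to $s$ modulo $2\pi$. We obtain $\gamma|a|\lesssim\eps$, that is $|E|\lesssim\eps t^{-1}$, for $\vr\geq1$.

For $\vr\leq1$ we have $t\simeq s$ and $|a|\leq K(t/r)^\kappa$. Interpolating between Proposition \ref{prop:A} and \eqref{eq:H2} also gives $|a|\lesssim\|a\|_{H^{1+\kappa/2}}\lesssim\eps s^\kappa$. These bounds prove \eqref{eq:decay}.

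\emph{Scattering of $E$.} Let $a^\tau$ solve $\Pcal a^\tau=0$ for $s\geq\tau$, with the same Cauchy data as $a$ on $\Hcal_\tau$, and let $z^\tau$ be its profile. Proposition \ref{prop:modified} with $V=0$ and \eqref{eq:H2} give $\|\Gamma z^\tau\|\lesssim\tau^\delta$. As in Proposition \ref{prop:K}, it follows that $\|z^\tau(s)-z(\tau)\|\lesssim\tau^{-1/2+\delta}$. By \eqref{eq:en3} and Lemma \ref{lem:ext}, $\|\gamma^{1/2}\nabla a^\tau\|\lesssim\tau^{12\delta}$. Then \eqref{eq:en4} gives $\|\gamma^{3/2}Da^\tau\|\lesssim s^{13\delta}$. For $e:=a-a^\tau$ and $s\geq\tau$ we therefore have
\[
\|De\|\lesssim\tau^{-1/2+\delta},\qquad\|\gamma De\|\leq\|De\|^{1/3}\|\gamma^{3/2}De\|^{2/3}\lesssim\tau^{-1/6}s^{9\delta}.
\]

Let $T:=\tau^2$ and $E^\tau:=a^\tau/s$. The part of $\Kcal$ with $T\leq t\leq5T$ lies in $\{\tau\leq s\leq5T\}$. Let $g(t)$ be the flat energy norm of $E-E^\tau$. Then $|g'|\leq\|nE\|_{L^2(\RR^2)}$. Using $\|\gamma na\|\lesssim s^{-1+\delta}$, we find
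\[
\int_T^{5T}g^2\di t\lesssim\int_\tau^{5T}\|\gamma De\|^2\di s\lesssim T^{5/6+18\delta},\qquad\int_T^{5T}|g'|^2\di t\leq\int_\tau^{5T}\frac{s^2}{T^2}\|\gamma na\|^2\di s\lesssim T^{-1+2\delta}.
\]
The one dimensional Sobolev inequality gives $g^2\lesssim T^{-1/12+10\delta}\leq T^{-1/20}$ on $[T,5T]$. For $\tau=s_k$, consecutive intervals $[T,5T]$ overlap. Hence the free solutions $E^{s_k}$ form a Cauchy sequence in energy, and their limit $E^+$ satisfies \eqref{eq:scat}.

\emph{Scattering of $n$.} By Proposition \ref{prop:nf}, $\|\del\del_x\phi_j(t)\|_{L^2(\RR^2)}\lesssim s_j^{-1+\delta}$ for $t\geq s_0^2$. This norm controls the $L^2\times\dot H^{-1}$ norm of $(\Delta\phi_j,\del_t\Delta\phi_j)$. For $t\geq s_{j+1}^2$, the function $\phi_j$ agrees with a free sound wave $\phi_j^+$. So $n^+:=n^L+\sum_j\Delta\phi_j^+$ converges in energy. The energy norm of $n-n^+$ at time $t$ is at most
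\[
C\sum_{s_{j+1}^2>t}s_j^{-1+\delta}\lesssim t^{-(1-\delta)/2}.
\]
This completes the proof.
\end{proof}

\section{Trapping}\label{sec:trap}

In this section $\mu<0$, all solutions are radial, and $s_0$ is large and fixed. Constants may depend on $s_0$. We first study the linearised equation
\begin{equation}\label{eq:lin}
-\Box h+h=-n^Lh,\qquad\text{that is,}\qquad\Pcal a+n^La=0,\quad a=sh .
\end{equation}
We use the notation of Proposition \ref{prop:modified} with $V=s^2n^L$, and we put $\Pi:=\int V|z|^2$, so that $\Ecal=A^2+\Pi$. The signed distance to the sound front is $\xi:=\vr-\vr_c$, where $\vr_c=\operatorname{artanh}c$.

\paragraph{Novelties in the proof.}
Behind the front, $V$ behaves like $-s|\xi|^{-1/2}$. The homogeneity in $s$ turns \eqref{eq:modified} into $S\Ecal\leq\Pi$, up to errors. The homogeneity in $\xi$ gives the virial inequality $A^2\geq-\Pi/4$ on average. Together they give $S\Ecal\leq\frac43\Ecal$. So once $\Ecal$ is below a negative multiple of $s^{4/3}$, it stays there. This is a one-sided form of adiabatic invariance, and it needs no spectral information on $\Wcal$.

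\subsection{Preliminary estimates}

\begin{lemma}\label{lem:V}
For $k\leq2$,
\[
|S^kV|\lesssim s^{3/2}\la s\xi\ra^{-1/2},\qquad|SV-V|+\big|\xi\del_\vr V+\tfrac12V\big|\lesssim s+s^{3/2}\la s\xi\ra^{-3/2}.
\]
\end{lemma}

\begin{proof}
On the support of $n^L$ we have $t\simeq s$ and $|ct-r|\simeq s|\xi|$. The first bound is thus \eqref{eq:free}.

The integrals $\int n^L\di x$ and $\int x_jn^L\di x$ are affine functions of $t$. Hence $\int(S+1)n^L\di x$ and $\int L_j^cn^L\di x$ are constant in time. By Lemma \ref{lem:free}, both $(S+1)n^L$ and $L_j^cn^L$ are $O(s^{-1/2}\la s\xi\ra^{-3/2})$. This bounds $SV-V=s^2(S+1)n^L$.

Let $p(\vr):=c^2\cosh^2\vr-\sinh^2\vr$. A direct computation gives $p\,\del_\vr=c(x^j/r)L_j^c+\frac12p'S$. Therefore
\[
p\,\del_\vr V+\tfrac12p'V=O\big(s^{3/2}\la s\xi\ra^{-3/2}\big).
\]
The only zero of $p$ is a simple one at $\vr_c$. Multiply by $\xi/p$, and use $\xi p'/p=1+O(\xi)$ and $|\xi V|\lesssim s$.
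\end{proof}

\begin{lemma}\label{lem:upper}
Let $a$ solve \eqref{eq:lin} for $s\geq\tau\geq s_0$, and let $m:=\|Da(\tau)\|^2$. Then $\|z\|^2\lesssim m$ and, with constants independent of $a$ and $\tau$,
\begin{align}
S\Ecal&\leq\Pi+C\big(ms+m^{1/2}s^{1/2}A\big),\label{eq:up1}\\
S(\Ecal/s)&\leq-\frac{A^2}{2s}+Cm,\label{eq:up2}\\
A^2&\lesssim ms^{4/3}+(s/\tau)\max(\Ecal(\tau),0).\label{eq:up3}
\end{align}
\end{lemma}

\begin{proof}
The bound on $\|z\|$ is \eqref{eq:en2}. By \eqref{eq:sob1} and radial symmetry,
\begin{equation}\label{eq:radial}
\gamma|z|^2\lesssim m^{1/2}A\qquad\text{for }\vr\geq\vr_c/4 .
\end{equation}
Consequently
\begin{equation}\label{eq:error}
\int\big(s+s^{3/2}\la s\xi\ra^{-3/2}\big)|z|^2\lesssim ms+m^{1/2}s^{1/2}A .
\end{equation}
Also $s^{-2}|\la(SV)a,\Wcal a\ra|\lesssim m^{1/2}s^{1/2}A$. So \eqref{eq:up1} follows from \eqref{eq:modified} and Lemma \ref{lem:V}. Substituting $\Pi=\Ecal-A^2$ gives \eqref{eq:up2}.

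Next, $|V|\lesssim s|\xi|^{-1/2}$. Splitting the integral at $|\xi|=s^{-2/3}$, we find
\begin{equation}\label{eq:pot}
\int|V||z|^2\leq C\big(m^{1/2}s^{2/3}A+ms^{4/3}\big)\leq\tfrac12A^2+C'ms^{4/3}.
\end{equation}
Thus $A^2\leq2\Ecal+Cms^{4/3}$, and \eqref{eq:up3} follows by integrating \eqref{eq:up2}.
\end{proof}

\subsection{The linearised equation}

\begin{proposition}\label{prop:virial}
In the setting of Lemma \ref{lem:upper}, suppose that $\Ecal(\tau)\leq0$. Then, with $C$ independent of $a$ and $\tau$,
\[
s^{-4/3}\Ecal(s)\leq\tau^{-4/3}\Ecal(\tau)+Cm\tau^{-1/12},\qquad s\geq\tau .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:up3}, $A^2\lesssim ms^{4/3}$. The errors in \eqref{eq:up1} and \eqref{eq:error} are therefore $O(ms^{7/6})$.

Fix $G\in C_c^\infty(\RR)$ with $G(u)=u$ for $|u|\leq1$ and $G'\leq1$ everywhere. Define
\[
g:=s^{-1/2}G(s^{1/2}\xi),\qquad\tilde g:=\del_\vr g+g\coth\vr,\qquad\mathsf A:=g\del_\vr+\tfrac12\tilde g,\qquad\Vcal:=-\Delta_\HH+\tfrac14V .
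\]
The operator $\mathsf A$ is antisymmetric. For radial $a$, integration by parts gives
\[
\la\Wcal a,\mathsf Aa\ra=\int\Big((\del_\vr g)|\del_\vr a|^2-\tfrac14(\Delta_\HH\tilde g)|a|^2-\tfrac12g(\del_\vr V)|a|^2\Big).
\]
Here $\del_\vr g\leq1$ and $|\Delta_\HH\tilde g|\lesssim s$. Where $|\xi|\leq s^{-1/2}$ we have $g=\xi$. There Lemma \ref{lem:V} and \eqref{eq:error} allow us to replace $-\frac12g\del_\vr V$ by $\frac14V$. Where $|\xi|\geq s^{-1/2}$, both of these functions are $O(s^{5/4})$. Hence
\[
\la\Wcal a,\mathsf Aa\ra\leq\la\Vcal a,a\ra+Cms^{5/4}.
\]

Put $J_1:=\la a_s,\mathsf Aa\ra$ and $J_2:=\la\Vcal a,a_s\ra$. Then $|J_1|\lesssim ms^{1/6}$, and $|J_2|\lesssim ms^{4/3}$ by \eqref{eq:pot}. Using the equation and the antisymmetry of $\mathsf A$, we get
\[
-s^2J_1'=\la\Wcal a,\mathsf Aa\ra-s^2\la a_s,(\del_s\mathsf A)a\ra\leq\la\Vcal a,a\ra+Cms^{5/4}.
\]
Since $\Vcal=\Wcal-\frac34V$, we also get
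\begin{align*}
J_2'&=\la\Vcal a_s,a_s\ra-\la\Vcal a,a\ra-s^{-2}\|\Wcal a\|^2+\tfrac34s^{-2}\la Va,\Wcal a\ra+\tfrac14\la(\del_sV)a,a_s\ra\\
&\leq\la\Vcal a_s,a_s\ra-\la\Vcal a,a\ra+Cms^{7/6}.
\end{align*}
Now $\la\Vcal a_s,a_s\ra+\la\Vcal a,a\ra\leq A^2+\frac14\Pi$. Therefore
\[
J_2'-2s^2J_1'\leq A^2+\tfrac14\Pi+Cms^{5/4}.
\]
Finally, $\Pi=\frac43\Ecal-\frac43(A^2+\frac14\Pi)$. So \eqref{eq:up1} yields
\[
(s^{-4/3}\Ecal)'\leq\tfrac83s^{-1/3}J_1'-\tfrac43s^{-7/3}J_2'+Cms^{-13/12}.
\]
Integrate from $\tau$ to $s$. After an integration by parts, the terms with $J_1$ and $J_2$ contribute $O(m\tau^{-1/6})$.
\end{proof}

Let $\Ncal$ be the set of radial $C_c^\infty$ data for which the solution of \eqref{eq:lin} satisfies $\lim_{T\to\infty}\Mcal_R(T;h)=0$ for every $R$. This is a linear subspace. It does not depend on the origin of time, so $t_0$ may be chosen according to the support of the data.

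\begin{proposition}\label{prop:lintrap}
The subspace $\Ncal$ is proper. For data outside $\Ncal$ there is $R>0$ such that
\[
\liminf_{T\to\infty}\Mcal_R(T;h)>0 .
\]
\end{proposition}

\begin{proof}
Recall that $|h|^2\di x\di t=|a|^2\di s\di\omega$, and let $\gamma_c:=\cosh\vr_c$. For large $T$, and for any fixed origin of time, the domain of integration in $\Mcal_R(T;h)$ contains the first and is contained in the second of the sets
\[
\{1.1T\leq\gamma_cs\leq1.9T,\ |\xi|\leq C^{-1}Rs^{-2/3}\},\qquad\{T/2\leq\gamma_cs\leq3T,\ |\xi|\leq CRs^{-2/3}\}.
\]
In Steps 1 and 3 constants may depend on the solution. Thus $\|z\|\lesssim1$ and $A\lesssim s^{2/3}$ by Lemma \ref{lem:upper}.

\emph{Step 1: negative energy implies trapping.} Suppose that, for some $\eta>0$,
\begin{equation}\label{eq:neg}
\Ecal(s)\leq-\eta s^{4/3}\qquad\text{for all large }s .
\end{equation}
Let $m_\lambda(s)$ be the integral of $|z|^2$ over $\{|\xi|\leq\lambda s^{-2/3}\}$, where $\lambda\geq1$. Split $\Pi$ at $|\xi|=\lambda^{-1}s^{-2/3}$ and $|\xi|=\lambda s^{-2/3}$, and use \eqref{eq:radial} on the innermost part. This gives
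\[
\eta\leq s^{-4/3}|\Pi|\lesssim\lambda^{-1/2}+\lambda^{1/2}m_\lambda(s).
\]
For a large fixed $\lambda$, it follows that $m_\lambda(s)$ is bounded below for all large $s$.

Now $a=\re(e^{-is}z)$ and $\|\del_sz\|\leq A/s\to0$. So the integral of $|a|^2$ over $[s,s+2\pi]\times\{|\xi|\leq\lambda s^{-2/3}\}$ equals $\pi m_\lambda(s)+o(1)$. Summing over periods, we obtain $\liminf_{T\to\infty}\Mcal_R(T;h)>0$ for $R$ large.

\emph{Step 2: a trapped solution exists.} Let $0\neq\zeta\in C_c^\infty((-2,-1);\RR^d)$ and $\lambda\geq1$. On $\Hcal_\tau$ take the data $a=\zeta(\tau^{2/3}\xi/\lambda)$ and $a_s=0$. Let $\tau$ be large in terms of $\lambda$, so that $m\simeq\|a\|^2$. By \eqref{eq:tail} and $\mu<0$, there is $c_1>0$ such that $V\leq-c_1\lambda^{-1/2}\tau^{4/3}$ on the support of $a$. Also $\|\Wcal a\|\lesssim\tau^{4/3}\|a\|$. Hence
\[
\tau^{-4/3}\Ecal(\tau)\leq\big(C\lambda^{-2}-c_1\lambda^{-1/2}+C\tau^{-2/3}\big)\|a\|^2 .
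\]
Choose $\lambda$ large and then $\tau$ large. Proposition \ref{prop:virial} gives \eqref{eq:neg}. The solution has radial $C_c^\infty$ data on the slice $t=\tau^2$. Solving \eqref{eq:lin} backwards from that slice gives radial $C_c^\infty$ data at the initial time. By Step 1 these data lie outside $\Ncal$.

\emph{Step 3: all data outside $\Ncal$ are trapped.} Suppose that $\Mcal_R(T;h)$ is bounded below along a sequence $T\to\infty$. By \eqref{eq:radial}, the integral of $|a|^2$ over $\{|\xi|\leq CRs^{-2/3}\}$ is $O(s^{-2/3}A)$. Put $\tau=3T/\gamma_c$. The Cauchy--Schwarz inequality then gives
\[
\int_{\tau/6}^{\tau}s^{-2}A^2\di s\gtrsim\tau^{1/3}.
\]
By \eqref{eq:up2}, $\Ecal(\tau)/\tau\leq C\log\tau-C^{-1}\tau^{1/3}$. So $\tau^{-4/3}\Ecal(\tau)$ is below a fixed negative number for arbitrarily large $\tau$. Proposition \ref{prop:virial} gives \eqref{eq:neg}, and Step 1 applies.
\end{proof}

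To pass to the nonlinear system we need an upper bound which also holds near the axis.

\begin{lemma}\label{lem:linsup}
For a fixed radial solution of \eqref{eq:lin} we have $A\lesssim s^{2/3}$ and $K\lesssim s^{1/3}$.
\end{lemma}

\begin{proof}
By \eqref{eq:up3} and \eqref{eq:radial}, only the pointwise bound for $\vr\leq\vr_c/4$ remains to be shown. We have
\[
(\Pcal+n^L)\Wcal a=2(\del_sV)a_s+(\del_s^2V)a .
\]
By Lemma \ref{lem:V} and \eqref{eq:radial}, the right side has norm at most $C\|s^{1/2}\la s\xi\ra^{-1/2}z\|\lesssim s^{1/3+\delta}$. So \eqref{eq:en2} gives $\|\Wcal a\|\lesssim s^{4/3+\delta}$.

For $\vr\leq3\vr_c/4$, estimate \eqref{eq:free} gives $|n^L|+|\nabla n^L|\lesssim s^{-1}$. By interior elliptic regularity, $\|a\|_{H^2(\vr\leq\vr_c/2)}\lesssim s^{4/3+\delta}$. Let $\chi(\vr)$ equal $1$ for $\vr\leq\vr_c/3$ and vanish for $\vr\geq\vr_c/2$. Then
\[
(\Pcal+n^L)(\chi L_ja)=-\chi(L_jn^L)a-s^{-2}[\Delta_\HH,\chi]L_ja
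\]
has norm $O(s^{-2/3+\delta})$. By \eqref{eq:en2}, $\|z\|_{H^1(\vr\leq\vr_c/3)}\lesssim s^{1/3+\delta}$. Applying \eqref{eq:sob1} with $p=\kappa=1/4$ to a cut-off of $z$, we get $(r/t)^\kappa|z|\lesssim s^{1/4+\delta}$ for $\vr\leq\vr_c/4$.
\end{proof}

\subsection{The nonlinear system}

\begin{proof}[Proof of Theorem \ref{thm2}.]
Let $h$ solve \eqref{eq:lin} with data $(h_0,h_1)\notin\Ncal$, and put $a_*:=sh$. Let $\phi_*$ solve $-\Box_c\phi_*=|h|^2$ with zero data. Write the nonlinear solution as
\[
sE=a=\eps a_*+e,\qquad\phi=\eps^2\phi_*+\varphi .
\]
Then
\begin{equation}\label{eq:diff}
(\Pcal+n^L)e=-(\eps^2\Delta\phi_*+\Delta\varphi)\,a,\qquad-\Box_c\varphi=s^{-2}\big(2\eps a_*\cdot e+|e|^2\big).
\end{equation}
By local theory, the data of $e$ and $\varphi$ on $\Hcal_{s_0}$ are $O(\eps^2)$. By Lemma \ref{lem:linsup}, Proposition \ref{prop:nf} applies to $a_*$ with $q_j\lesssim s_j$. Summing \eqref{eq:nf2} over $j\leq k+1$ gives
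\begin{equation}\label{eq:phistar}
\|\del\del_x\phi_*\|_{\bY_k}\lesssim\log s_k .
\end{equation}

We work on $s\leq3M\eps^{-3}$, under the bootstrap assumption $\|De\|\leq\eps^{7/4}$. Since $e$ is radial, \eqref{eq:sob1} gives
\[
w\gamma^{1/2}|e|\lesssim s^{1/2+\delta}\|De\|\leq\eps s^{1/3}
\]
when $\eps$ is small in terms of $M$. Combining this with Lemma \ref{lem:linsup}, we obtain
\begin{equation}\label{eq:coupling}
w|a|\lesssim\eps s^{1/3},\qquad\big\|w\gamma^{1/2}D(2\eps a_*\cdot e+|e|^2)\big\|\lesssim\eps s^{1/3}\|De\| .
\end{equation}
In the second bound, the term containing $s^{-1}\nabla a_*$ is estimated with this factor in $L^2$. It contributes $O(\eps s^{1/6+\delta}\|De\|)$.

Divide the time interval into intervals $I_j=[\tau_j,\tau_{j+1}]$, with $\tau_j=2^{j/N}s_0$ for an integer $N\geq1$. Put
\[
u_j:=\sup_{I_j}\|De\|+\|\del\del_x\varphi\|_{\bY(I_j)}+\eps^2|\log\eps| .
\]
We apply \eqref{eq:en2} to $e$ and Proposition \ref{prop:sound} to $\bar\Lcal\del_x\varphi$. By \eqref{eq:diff}--\eqref{eq:coupling} and the Cauchy--Schwarz inequality in $s$,
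\[
u_k\leq C\eps^2|\log\eps|+\sum_{j\leq k}\lambda_ju_j,\qquad\lambda_j:=CN^{-1/2}\eps\tau_j^{1/3},
\]
where $C$ does not depend on $N$. Choose $N=N(M)$ so large that every $\lambda_j$ is at most $1/2$. The $\lambda_j$ form a geometric sequence, so $\sum_j\lambda_j\leq C(M)$ uniformly in $\eps$. The discrete Gr\"onwall inequality gives
\[
u_k\leq C'(M)\,\eps^2|\log\eps| .
\]
For small $\eps$ this improves the bootstrap assumption. By Section \ref{sec:local}, the solution exists for $s\leq3M\eps^{-3}$, and hence for $t\leq3M\eps^{-3}$.

For $1\leq T\leq M\eps^{-3}$ we now have $\Mcal_R(T;E-\eps h)=o(\eps^2)$ as $\eps\to0$, uniformly in $T$. Proposition \ref{prop:lintrap} gives the first inequality in \eqref{eq:trap}, with $R$, $T_0$ and $c_0$ independent of $M$. For $T\leq t\leq2T$ the layer $\{|r-ct|\leq Rt^{1/3}\}$ has area $O(T^{4/3})$. This gives the second inequality, after decreasing $c_0$. Taking $T=M\eps^{-3}$, we find
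\[
\sup_t\,t\|E(t)\|_{L^\infty}\geq c_0M^{1/3}.
\]
Since $M$ is arbitrary, \eqref{eq:inflation} follows.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, J. Analyse Math. 30 (1976), 1--38.

\bibitem{BG} H. Brezis and T. Gallouet, Nonlinear Schr\"odinger evolution equations, Nonlinear Anal. 4 (1980), 677--681.

\bibitem{Ch} X. Cheng, Global well-posedness of a two dimensional wave-Klein-Gordon system with small non-compactly supported data, arXiv:2312.00821.

\bibitem{CO} Y. Cho and T. Ozawa, Sobolev inequalities with symmetry, Commun. Contemp. Math. 11 (2009), 355--365.

\bibitem{CK} M. Christ and A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{DIP} Y. Deng, A. D. Ionescu and B. Pausader, The Euler--Maxwell system for electrons: global solutions in 2D, Arch. Ration. Mech. Anal. 225 (2017), 771--871.

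\bibitem{Do} S. Dong, Asymptotic behavior of the solution to the Klein-Gordon-Zakharov model in dimension two, Comm. Math. Phys. 384 (2021), 587--607.

\bibitem{DGL} S. Dong, Z. Guo and K. Li, Scattering for the Klein-Gordon-Zakharov system in two dimensions, arXiv:2508.07154.

\bibitem{DoM} S. Dong and Y. Ma, Global existence and scattering of the Klein-Gordon-Zakharov system in two space dimensions, arXiv:2111.00244.

\bibitem{DW} S. Dong and Z. Wyatt, Two dimensional wave--Klein-Gordon equations with semilinear nonlinearities, arXiv:2011.11990.

\bibitem{DuM} S. Duan and Y. Ma, Global solutions of wave-Klein-Gordon systems in 2+1 dimensional space-time with strong couplings in divergence form, SIAM J. Math. Anal. 54 (2022).

\bibitem{GV} J. Ginibre and G. Velo, On a class of nonlinear Schr\"odinger equations. II. Scattering theory, general case, J. Funct. Anal. 32 (1979), 33--71.

\bibitem{GNW} Z. Guo, K. Nakanishi and S. Wang, Small energy scattering for the Klein-Gordon-Zakharov system with radial symmetry, Math. Res. Lett. 21 (2014), 733--755.

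\bibitem{HPS} Z. Hani, F. Pusateri and J. Shatah, Scattering for the Zakharov system in 3 dimensions, Comm. Math. Phys. 322 (2013), 731--753.

\bibitem{Ho} L. H\"ormander, Lectures on Nonlinear Hyperbolic Differential Equations, Springer, 1997.

\bibitem{IS} M. Ifrim and A. Stingo, Almost global well-posedness for quasilinear strongly coupled wave-Klein-Gordon systems in two space dimensions, arXiv:1910.12673.

\bibitem{Ka} S. Katayama, Global existence for coupled systems of nonlinear wave and Klein-Gordon equations in three space dimensions, Math. Z. 270 (2012), 487--513.

\bibitem{KSS} M. Keel, H. F. Smith and C. D. Sogge, Almost global existence for some semilinear wave equations, J. Anal. Math. 87 (2002), 265--279.

\bibitem{Kl} S. Klainerman, Global existence of small amplitude solutions to nonlinear Klein-Gordon equations in four space-time dimensions, Comm. Pure Appl. Math. 38 (1985), 631--641.

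\bibitem{LM} P. G. LeFloch and Y. Ma, The Hyperboloidal Foliation Method, World Scientific, 2014.

\bibitem{Ma} Y. Ma, Global solutions of nonlinear wave-Klein-Gordon system in two spatial dimensions: a prototype of strong coupling case, arXiv:2008.10023.

\bibitem{MN} N. Masmoudi and K. Nakanishi, Energy convergence for singular limits of Zakharov type systems, Invent. Math. 172 (2008), 535--583.

\bibitem{OTT1} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Normal form and global solutions for the Klein-Gordon-Zakharov equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995), 459--503.

\bibitem{OTT2} T. Ozawa, K. Tsutaya and Y. Tsutsumi, Well-posedness in energy space for the Cauchy problem of the Klein-Gordon-Zakharov equations with different propagation speeds in three space dimensions, Math. Ann. 313 (1999), 127--140.

\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein-Gordon equations, Comm. Pure Appl. Math. 38 (1985), 685--696.

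\bibitem{St} A. Stingo, Global existence of small amplitude solutions for a model quadratic quasi-linear coupled wave-Klein-Gordon system in two space dimension, with mildly decaying Cauchy data, arXiv:1810.10235.

\bibitem{Zh} X. Zhu, Global solutions of multispeed semilinear Klein-Gordon systems in space dimension two, arXiv:2312.09596.

\end{thebibliography}
\end{document}
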